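\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{rus}{Theorem (Ruscheweyh 1982, Theorems 2.1 and 2.4)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\yy}{\mathcal{Y}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Markov--Krein identity for scaled completely random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
James (2003) expressed the Cauchy--Stieltjes transform of any order $q$ of a Dirichlet process functional as a mixture of gamma Laplace functionals. We replace the underlying gamma process by a homogeneous completely random measure whose law is scaled by $T^{-\theta}$, where $T$ is the total mass. We ask when the transform is a single gamma Laplace functional, for all intensities and exponential tilts. At order $\theta$ this happens if and only if the L\'evy density is a scale mixture of the beta process density $s^{-1}(1-s)^{\theta-1}$. It then happens at every order $q\le\theta$, and there is no L\'evy measure for which it happens at an order $q>\theta$. For $\theta=1$ the condition is self-decomposability, and it holds for all $\theta$ exactly for generalized gamma convolutions. For generalized gamma processes a posterior version covers every order.
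\end{abstract}

\noindent{\small\emph{AMS subject classifications.} Primary 60G57; secondary 60E07, 62F15, 30C45.\\
\emph{Keywords and phrases.} Beta process, completely random measure, Dirichlet mean, gamma process, Markov--Krein identity, prestarlike function.}

\section{Introduction}

Let $H$ be a non-atomic probability measure on a Polish space $\yy$, let $\mu$ be a gamma process with shape $cH$, and put $T=\mu(\yy)$. Then $P=\mu/T$ is a Dirichlet process. For $g\ge0$ and $z\ge0$, the functional $P(g)=\int g\,dP$ obeys the \emph{Markov--Krein identity}
\begin{equation}\label{MK}
\E(1+zP(g))^{-c}=\exp\Big\{-c\int_\yy\log(1+zg)\,dH\Big\}=\E e^{-z\mu(g)}
\end{equation}
[see Cifarelli and Regazzini (1990), Diaconis and Kemperman (1996), and Tsilevich, Vershik and Yor (2001)]. Here the order of the transform has to equal $c$. James (2003, Theorem 4.1) treats an arbitrary order $q>0$ by means of beta-gamma processes. For $q<c$ his formula is
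\begin{equation}\label{James}
\E(1+zP(g))^{-q}=\int_0^1\exp\Big\{-c\int_\yy\log(1+uzg)\,dH\Big\}\,\mathcal B(du|q,c-q),
\end{equation}
where $\mathcal B$ is the beta law. For $q\ge c$ there is a further average over a sample of size $n>q-c$ from $P$. He ends by proposing a closer study of general completely random measures and their scaled laws, a problem which he traces to Tsilevich, Vershik and Yor (2001).

We ask, in that generality, when the mixing can be removed. Say that a random probability measure $P$ \emph{satisfies a Markov--Krein identity of order $q$} if, for every real measurable $g$ with $P(|g|)<\infty$ almost surely, there is a probability measure $K_{q,g}$ on $\R$, with $\int\log(1+|x|)K_{q,g}(dx)<\infty$, such that
\begin{equation}\label{exact}
\E(1+zP(g))^{-q}=\exp\Big\{-q\int_\R\log(1+zx)\,K_{q,g}(dx)\Big\},\qquad z\in\mathbb C\setminus\R .
\end{equation}
For $g\ge0$ this extends to $z\ge0$, and the right side is the Laplace functional of a gamma process with shape $qK_{q,g}$. Equivalently, $P(g)$ is distributed as the mean of a Dirichlet process of mass $q$, so that the distribution theory built on \eqref{MK} applies to it.

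Integral formulas for functionals of normalized completely random measures are given by James (2002), Regazzini, Lijoi and Pr\"unster (2003), and James, Lijoi and Pr\"unster (2010). They are not of the form \eqref{exact}. To our knowledge, \eqref{exact} has been available only for processes derived from the gamma and stable laws. James, Lijoi and Pr\"unster (2008, Theorem 2.1) prove it at order $\theta$, for $g\geq0$, for the two-parameter $(\alpha,\theta)$ process of Pitman and Yor (1997). For bounded $g$, the passage to lower orders can be read from Ruscheweyh, Salinas and Sugawa (2009), or in random matrix form from Benaych-Georges, Cuenca and Gorin (2022). The closest recent work is Mergny (2026), who uses prestarlike functions to prove that Dirichlet means of a given mass are closed under independent sums and, when positive, under products. Behme and Bondesson (2017) give related sufficient conditions for a single random variable. Our difficulty is that $P(g)$ is the ratio of the two dependent variables $\mu(g)$ and $T$.

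\subsection{Preliminaries and outline}

Let $\rho$ be a measure on $(0,\infty)$ with $\int(s\wedge1)\rho(ds)<\infty$. Write $\mathcal P(d\mu|\rho,cH)$ for the law of the completely random measure with Laplace functional
\[
\E e^{-\mu(g)}=\exp\Big\{-c\int_\yy\psi(g)\,dH\Big\},\qquad \psi(v)=\int_0^\infty(1-e^{-vs})\rho(ds).
\]
For $\theta>0$ and $b\ge0$ we study $P=\mu/T$ under the \emph{scaled law}, proportional to
\begin{equation}\label{scaled}
T^{-\theta}e^{-bT}\,\mathcal P(d\mu|\rho,cH).
\end{equation}
Expectation under a scaled law is written $\E_\theta$. The factor $e^{-bT}$ only replaces $\rho(ds)$ by $e^{-bs}\rho(ds)$. Call $c$ \emph{admissible} if \eqref{scaled} has finite mass. This does not depend on $b$. By the gamma identity
\begin{equation}\label{gid}
\Gamma(\theta)\,\E T^{-\theta}=\int_0^\infty v^{\theta-1}e^{-c\psi(v)}\,dv,
\end{equation}
admissible values exist if and only if $\liminf_{v\to\infty}\psi(v)/\log v>0$. We assume this whenever \eqref{scaled} is used. The gamma L\'evy measure gives the Dirichlet process with shape $cH$, for any $\theta<c$. The $\alpha$-stable one, with $b=0$, gives the $(\alpha,\theta)$ process.

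Let $\LL_\theta$ be the class of L\'evy measures of the form
\begin{equation}\label{class}
\rho(ds)=\frac{ds}{s}\int_{(s,\infty)}\Big(1-\frac sr\Big)^{\theta-1}U(dr)
\end{equation}
with $U$ a positive measure. These are the scale mixtures of the L\'evy measure of the beta process of Hjort (1990) with concentration $\theta$. Equivalently, $s\rho(ds)/ds$ is $\theta$-times monotone in the sense of Williamson (1956). Call $q$ an \emph{order of $(\rho,\theta)$} if $P$ satisfies a Markov--Krein identity of order $q$ under \eqref{scaled} for all admissible $c$ and all $b\ge0$. Our main result, Theorem~\ref{main}, is that
\[
\big[\,q\le\theta,\ \rho\in\LL_\theta\,\big]\quad\Longrightarrow\quad\big[\,q\text{ is an order of }(\rho,\theta)\,\big]\quad\Longrightarrow\quad\big[\,q\le\theta,\ \rho\in\LL_q\,\big].
\]
Thus $\theta$ is an order exactly when $\rho\in\LL_\theta$, and the set of orders is then exactly $(0,\theta]$.

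Section 2 recalls some facts about Dirichlet means and puts a convolution theorem of Ruscheweyh into probabilistic form. Section 3 applies it one coordinate at a time, in the manner of Lee--Yang theory [see Lieb and Sokal (1981)], to obtain a property in several variables which survives normalization. Section 4 proves \eqref{exact} for completely random measures that need not be homogeneous, and gives the posterior version. Section 5 proves the converse statements.

\section{Some results for Dirichlet means}

Let $\HH$ be the open upper half-plane. Powers and logarithms are principal. Write $X\in\M_q$ if $X$ has the law of $\int xD(dx)$, where $D$ is a Dirichlet process on $\R$ with shape $qK$ and the probability measure $K$ has a finite logarithmic moment. We call $K$ the base measure of $X$. By Lijoi and Regazzini (2004), the support of $X$ is the closed convex hull of that of $K$, and
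\begin{equation}\label{CR}
\E(z+X)^{-q}=\exp\Big\{-q\int\log(z+x)K(dx)\Big\},\qquad z\in\HH .
\end{equation}
A generalized Stieltjes transform determines its measure, so \eqref{CR} characterizes $\M_q$. Hence \eqref{exact} says precisely that $P(g)\in\M_q$.

The class $\M_q$ is invariant under real affine maps. It contains the beta $(a,q-a)$ law, for which $qK=a\delta_1+(q-a)\delta_0$. Truncating $x$ in $\int xD(dx)$ shows that every member is a weak limit of bounded members, which can be taken nonnegative if $X\ge0$. If $X\in\M_q$ has compact support $I$, analytic continuation of \eqref{CR} gives
\begin{equation}\label{CRc}
\E(a+a'X)^{-q}=\exp\Big\{-q\int\log(a+a'x)K(dx)\Big\}
\end{equation}
for complex $a,a'$ such that the segment $a+a'I$ lies in $\HH$, or lies in the right half-plane.

The following criterion is essentially known [see Mergny (2026, Section 3.1)]. We need it for complex variables as well.

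\begin{prop}\label{crit}
Let $X$ take values in $\overline\HH$ and put $\Phi(z)=\E(z+X)^{-q}$. If
\begin{equation}\label{pick1}
\Im\big(\Phi'\,\overline\Phi\big)\ge0\quad\text{on }\HH,
\end{equation}
then \eqref{CR} holds for a probability measure $K$ on $\R$ with finite logarithmic moment. In particular, a real $X$ is in $\M_q$ if and only if \eqref{pick1} holds. The class $\M_q$ is weakly closed, and on it $K$ depends weakly continuously on the law of $X$.
\end{prop}

\begin{proof}
Since $|iy+X|\ge y$, dominated convergence gives $(iy)^q\Phi(iy)\to1$ and $(iy)^{q+1}\Phi'(iy)\to-q$ as $y\to\infty$. At a zero of $\Phi$ the function $\Phi'/\Phi$ would have a pole, which \eqref{pick1} excludes. So $G=-\Phi'/(q\Phi)$ is analytic on $\HH$, with $\Im G\le0$ and $iyG(iy)\to1$. By Nevanlinna's representation, $G(z)=\int(z+x)^{-1}K(dx)$ for a probability measure $K$. Hence
\[
\frac{d}{dy}\log|y^q\Phi(iy)|=q\int\frac{x^2}{y(x^2+y^2)}K(dx).
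\]
Integration over $y>1$ gives $\frac q2\int\log(1+x^2)K(dx)=-\log|\Phi(i)|<\infty$. The two sides of \eqref{CR} now have the same logarithmic derivative, and their ratio tends to $1$ along the imaginary axis. So they are equal.

Conversely, \eqref{CR} implies \eqref{pick1}. Under weak convergence of $X$, both $\Phi$ and $\Phi'$ converge pointwise. Thus \eqref{pick1} is preserved, and the Stieltjes transforms $G$ converge.
\end{proof}

Let $\UU$ be the unit disc, and let $*$ denote the coefficientwise product of power series. Let $\mathcal S_\theta$ be the class of starlike functions of order $1-\theta/2$. These are the analytic $h(z)=z+\cdots$ on $\UU$ with $h(z)/z\ne0$ and $\Re(zh'/h)>1-\theta/2$. We use the following theorem on prestarlike functions.

\begin{rus}
Let $\theta>0$, and let $f(z)=z+\cdots$ be analytic on $\UU$ with $f*z(1-z)^{-\theta}\in\mathcal S_\theta$. If $h\in\mathcal S_\theta$, then $f*h\in\mathcal S_\theta$. Moreover, for every analytic $F$ on $\UU$, the function $(f*(hF))/(f*h)$ takes its values in the closed convex hull of $F(\UU)$.
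\end{rus}

\begin{prop}\label{avg}
Let $X\in\M_\theta$ have compact support $I$, and let $Z=a+a'X$ with $a+a'I\subset\HH$. Let $\Phi(z)=\exp\{-\theta\int\log(z+x)K'(dx)\}$, where $K'$ is a probability measure on $\R$ with finite logarithmic moment. Let $F:\HH\to\overline\HH$ be analytic. Then
\[
\E\Phi(Z)\ne0\qquad\text{and}\qquad\Im\frac{\E[\Phi(Z)F(Z)]}{\E\Phi(Z)}\ge0 .
\]
\end{prop}

\begin{proof}
Choose a disc $\zeta+d\,\UU\subset\HH$ containing the segment $a+a'I$. For some $r\in(0,1)$ the affine function $v(x)=(a+a'x-\zeta)/(rd)$ satisfies $|v|\le1$ on $I$. Put
\[
f(z)=\E\frac{z}{1-zv(X)},\qquad h(z)=\frac{z\,\Phi(\zeta+dz)}{\Phi(\zeta)} .
\]
For analytic $\varphi$ on $\UU$, comparison of coefficients gives $f*(z\varphi)=z\,\E\varphi(zv(X))$. By \eqref{CRc}, the function $f_1=f*z(1-z)^{-\theta}$ equals $z\exp\{-\theta\int\log(1-zv(x))K(dx)\}$. Therefore
\[
\frac{zf_1'}{f_1}=1+\theta\int\frac{zv(x)}{1-zv(x)}K(dx),\qquad
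\frac{zh'}{h}=1+\theta\int\frac{zu(x)}{1-zu(x)}K'(dx),
\]
where $u(x)=-d/(\zeta+x)$. We have $|u|\le1$ because $d\le\Im\zeta$. Since $\Re[\omega/(1-\omega)]>-1/2$ for $|\omega|<1$, both $f_1$ and $h$ are in $\mathcal S_\theta$. Apply Ruscheweyh's theorem to the function $F(\zeta+dz)$ and evaluate at $z=r$.
\end{proof}

\section{Properties of independent Dirichlet means}

Say that an analytic function $R$ on a product of copies of $\HH$ has the \emph{Pick property} if $\Im(\partial_jR\cdot\overline R)\ge0$ for every coordinate $j$. This property is preserved by locally uniform limits, and hence by locally bounded pointwise limits.

\begin{prop}\label{indep}
Let $X_1,\ldots,X_k$ be independent nonnegative members of $\M_\theta$. Then
\[
Q_k(w_0,\ldots,w_k)=\E(w_0+w_1X_1+\cdots+w_kX_k)^{-\theta}
\]
has the Pick property on $\HH^{k+1}$.
\end{prop}

\begin{proof}
By approximation we may assume that the $X_j$ are bounded. For $k=1$, \eqref{CRc} gives $Q_1=\exp\{-\theta\int\log(w_0+w_1x)K(dx)\}$ with $K$ carried by $[0,\infty)$, and the claim follows by differentiation.

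Let $k\ge2$ and fix $j\in\{0,\ldots,k\}$. After relabelling the variables we may assume $j\ne k$. Fix $w\in\HH^{k+1}$ and put $\Phi(\zeta)=Q_{k-1}(\zeta,w_1,\ldots,w_{k-1})$. By the induction hypothesis and Proposition~\ref{crit}, $\Phi$ has the form required in Proposition~\ref{avg}. The function $F(\zeta)=(\partial_jQ_{k-1}/Q_{k-1})(\zeta,w_1,\ldots,w_{k-1})$ maps $\HH$ into $\overline\HH$. With $Z=w_0+w_kX_k$, independence gives
\[
Q_k(w)=\E\Phi(Z),\qquad\partial_jQ_k(w)=\E[\Phi(Z)F(Z)].
\]
Proposition~\ref{avg} completes the induction.
\end{proof}

Letting $w_1,\ldots,w_k\to1$ in the inequality for $j=0$ shows that $X_1+\cdots+X_k\in\M_\theta$, which is due to Mergny (2026). Normalization will use the other $k$ inequalities. Below, $\one=(1,\ldots,1)$.

\begin{prop}\label{lower}
Let $W$ be a random probability vector in $\R^k$, and put $R_q(w)=\E(W\cdot w)^{-q}$ for $w\in\HH^k$. Suppose that $R_\theta$ has the Pick property. Then for each $0<q\le\theta$, the function $R_q$ has the Pick property and has no zeros, and $W\cdot y\in\M_q$ for all $y\in\R^k$.
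\end{prop}

\begin{proof}
Suppose that $R_q$ has the Pick property and $w'\in\overline\HH^k$. The function $\zeta\mapsto R_q(w'+\zeta\one)=\E(\zeta+W\cdot w')^{-q}$ has derivative $\sum_j\partial_jR_q$, so it satisfies \eqref{pick1}. By Proposition~\ref{crit}, the last two assertions therefore follow from the first.

Let $q<\theta$ and $N>0$, and let $B$ be a beta $(\theta-q,q)$ variable. By \eqref{CRc},
\[
S_N(w):=N^{\theta-q}\,\E R_\theta(w+NB\one)=\E\big[(W\cdot w)^{-q}(1+W\cdot w/N)^{q-\theta}\big].
\]
Write $w=w'+i\eta\one$ with $\eta=\min_j\Im w_j$. Apply Proposition~\ref{avg} with $Z=i\eta+NB$, $\Phi(\zeta)=R_\theta(w'+\zeta\one)$ and $F(\zeta)=(\partial_jR_\theta/R_\theta)(w'+\zeta\one)$. This shows that $S_N$ has the Pick property. Finally, $S_N\to R_q$ locally uniformly as $N\to\infty$.
\end{proof}

If $X\in\M_\theta$ takes values in $[0,1]$, then \eqref{CRc} shows that the hypothesis holds for $W=(1-X,X)$. By affine invariance and weak closure,
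\begin{equation}\label{nest}
\M_\theta\subset\M_q\qquad(0<q\le\theta).
\end{equation}
This is a form of the classical inclusion between classes of prestarlike functions. We next identify the subordinators to which Proposition~\ref{indep} applies.

\begin{prop}\label{sub}
Let $(\xi_a)$ be a driftless subordinator with L\'evy measure $\rho$. Then $\xi_a\in\M_\theta$ for all $a>0$ if and only if $\rho\in\LL_\theta$.
\end{prop}

\begin{proof}
Let $\psi_1(v)=\int_0^1(1-e^{-vs})s^{-1}(1-s)^{\theta-1}ds$. If $B_n$ is beta $(a/n,\theta-a/n)$, then $n\E(1-e^{-vB_n})\to a\psi_1(v)$. So the sum of $n$ independent copies of $B_n$ converges in law to a variable with Laplace exponent $a\psi_1$, which is therefore in $\M_\theta$. Under \eqref{class} we have $\psi(v)=\int\psi_1(rv)U(dr)$. This is a pointwise limit of integrals of the same form with $U$ finitely supported. Closure under sums and weak limits gives $\xi_a\in\M_\theta$.

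Conversely, let $\Gamma_\theta$ be a gamma variable with shape $\theta$. For $z>0$ we have $\E(1+z\xi_a)^{-\theta}=\E e^{-a\psi(z\Gamma_\theta)}$. Hence, as $a\downarrow0$,
\[
-\frac1a\log\E(1+z\xi_a)^{-\theta}\longrightarrow\chi(z):=\E\psi(z\Gamma_\theta)=\int\big[1-(1+zs)^{-\theta}\big]\rho(ds).
\]
By hypothesis the left side equals $(\theta/a)\int\log(1+zr)K_a(dr)$, with $K_a$ carried by $[0,\infty)$. It is thus the Laplace exponent of a generalized gamma convolution. That class is weakly closed [Bondesson (1992, Chapter 3)]. Since $\chi(0+)=0$ and $\chi(z)=o(z)$ at infinity, it follows that $\chi(z)=\int\log(1+zr)U(dr)$ for a positive measure $U$. Now
\[
\log(1+zr)=\int_0^r\big[1-(1+zs)^{-\theta}\big]\Big(1-\frac sr\Big)^{\theta-1}\frac{ds}{s},
\]
as one sees by differentiating in $z$ and using \eqref{CRc} for the beta $(1,\theta)$ law. So $\rho$ and the right side of \eqref{class} have the same transform $\chi'(z)=\theta\int s(1+zs)^{-\theta-1}\rho(ds)$, and they coincide.
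\end{proof}

We record three properties of the classes $\LL_\theta$. First, $\LL_\kappa\subset\LL_\theta$ for $\kappa>\theta$, because $(r-s)^{\kappa-1}$ is a constant multiple of $\int_s^r(u-s)^{\theta-1}(r-u)^{\kappa-\theta-1}du$. Second, $\LL_\theta$ is stable under multiplication by $e^{-bs}$. This follows from the first property and the expansion
\[
e^{-bs}(1-s/r)^{\theta-1}=e^{-br}\sum_{j\ge0}\frac{(br)^j}{j!}(1-s/r)^{\theta+j-1}.
\]
Third, $\rho$ lies in every $\LL_\theta$ if and only if $s\rho(ds)/ds$ is completely monotone. In one direction use $\Gamma(\theta)e^{-bs}=b^\theta\int_s^\infty(r-s)^{\theta-1}e^{-br}dr$. In the other, differentiate the integral in \eqref{class} for large integer $\theta$.

\section{Functionals of scaled random measures and the Markov--Krein identity}

In the next theorem $\mu$ is any finite completely random measure, that is, one whose masses on disjoint sets are independent. It may be inhomogeneous, and it may have fixed atoms and a deterministic part.

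\begin{thm}\label{general}
Let $\theta>0$. Suppose that $\E T^{-\theta}<\infty$ and that $\mu(A)\in\M_\theta$ for every measurable $A$. Let $P=\mu/T$, and scale the law of $\mu$ by $T^{-\theta}$. Then the following hold for every $0<q\le\theta$.
\begin{enumerate}
\item[(i)] $P$ satisfies a Markov--Krein identity of order $q$.
\item[(ii)] If $g\le g'$, then $K_{q,g}$ is stochastically smaller than $K_{q,g'}$. For arbitrary $g,g'$ as in \eqref{exact},
\[
\int_\R\big|K_{q,g}(-\infty,x]-K_{q,g'}(-\infty,x]\big|\,dx\le\E_\theta P(|g-g'|).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $A_1,\ldots,A_k$ be a partition of $\yy$ and $W=(P(A_1),\ldots,P(A_k))$. Apply Proposition~\ref{indep} to $X_j=\mu(A_j)$ under the unscaled law. For $w\in\HH^k$ and $\eta>0$ we have $|i\eta+\sum w_jX_j|\ge T\min_j\Im w_j$. By dominated convergence, as $\eta\downarrow0$,
\[
Q_k(i\eta,w)\longrightarrow\E\big[T^{-\theta}(W\cdot w)^{-\theta}\big]=\E[T^{-\theta}]\;\E_\theta(W\cdot w)^{-\theta},
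\]
and the convergence is locally bounded. So Proposition~\ref{lower} applies to $W$ under the scaled law. This gives $P(g)\in\M_q$ for simple $g$.

For general $g$, let $g_n$ be obtained by truncating $g$ at $\pm n$ and rounding towards zero to a multiple of $1/n$. Then $P(g_n)\to P(g)$ almost surely. Proposition~\ref{crit} gives (i), and also $K_{q,g_n}\to K_{q,g}$ weakly. This approximation preserves order, and $|g_n-g_n'|\le|g-g'|+2/n$. By Fatou's lemma it is enough to prove (ii) for simple functions.

Let $g\le g'$ take the values $y\le y'$ on a common partition, and put $R_q(w)=\E_\theta(W\cdot w)^{-q}$. For $z\in\HH$,
\[
q\int\log(z+x)\,(K_{q,g}-K_{q,g'})(dx)=\sum_j(y_j'-y_j)\int_0^1\frac{\partial_jR_q}{R_q}\big(z\one+y+t(y'-y)\big)\,dt .
\]
Indeed, both sides are continuous logarithms of $R_q(z\one+y')/R_q(z\one+y)$ which vanish at $i\infty$. The right side has nonnegative imaginary part. Letting $z$ tend to $-a\in\R$ gives $K_{q,g}(-\infty,a]\ge K_{q,g'}(-\infty,a]$ at common continuity points. The mean of $K_{q,g}$ is $\E_\theta P(g)$, so the inequality in (ii) is an equality when $g\le g'$. The general case follows by comparing both functions with $g\vee g'$, as in Crandall and Tartar (1980).
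\end{proof}

To compare with \eqref{James}, take the law \eqref{scaled} with $\rho\in\LL_\theta$ and $b=0$, and let $g\ge0$, $z\ge0$ and $q<\theta$. By \eqref{gid} and \eqref{CRc}, the identity of order $q$ reads
\[
\frac{\int_0^1\int_0^\infty v^{\theta-1}e^{-c\int\psi(v(1+uzg))dH}\,dv\;\mathcal B(du|q,\theta-q)}{\int_0^\infty v^{\theta-1}e^{-c\psi(v)}\,dv}
=\exp\Big\{-q\int\log(1+zx)K_{q,g}(dx)\Big\}.
\]
Both mixing integrals have been absorbed into one exponential. The measure $K_{q,g}$ is recovered by Stieltjes inversion from
\[
\int\frac{K_{q,g}(dx)}{z+x}=\frac{\E_\theta(z+P(g))^{-q-1}}{\E_\theta(z+P(g))^{-q}}.
\]

To reach orders above $\theta$ we pass to the posterior distribution, as James (2003) does. Here we also allow $\theta=0$, which gives the normalized generalized gamma process.

\begin{thm}\label{post}
Let $\rho(ds)=s^{-1-\alpha}e^{-\tau s}ds$, where $0\le\alpha<1$, $\tau\ge0$ and $\alpha+\tau>0$. Take the law \eqref{scaled} with $\theta\ge0$, $b=0$ and $c$ admissible. Given $P$, let $\Y=(Y_1,\ldots,Y_n)$ be an iid sample from $P$, and let $m(d\Y)$ be its marginal law. Then the posterior law of $P$ satisfies a Markov--Krein identity of every order $0<q\le\theta+n$. Consequently, for every $q>0$ and every integer $n\ge\max(q-\theta,0)$,
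\[
\E_\theta(1+zP(g))^{-q}=\int_{\yy^n}\exp\Big\{-q\int\log(1+zx)K_{q,g,\Y}(dx)\Big\}\,m(d\Y),
\]
where $K_{q,g,\Y}$ is the base measure of the posterior law of $P(g)$.
\end{thm}

\begin{proof}
First let $\tau>0$. Let $Y_j^*$ be the distinct values in $\Y$, with multiplicities $e_j$. By the Palm formula for Poisson processes [see James (2002)], the posterior law of $\mu$ is the law of $\mu'+\sum_jJ_j\delta_{Y_j^*}$ scaled by $T^{-(\theta+n)}$. Here $\mu'$ has law $\mathcal P(\cdot|\rho,cH)$, the law of $J_j$ is proportional to $s^{e_j}\rho(ds)$, and all these variables are independent before scaling. The normalizing constant is finite, being a positive multiple of the probability of the observed partition.

The $J_j$ are gamma variables. So Proposition~\ref{sub} and the third property following it show that the $J_j$ and all $\mu'(A)$ lie in $\M_{\theta+n}$. The same is true of their sums. Apply Theorem~\ref{general} with $\theta+n$ in place of $\theta$.

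For $\alpha>0$, the posterior with parameter $\tau$ has density proportional to $e^{-\tau T}$ with respect to the posterior with parameter $0$. Hence the case $\tau=0$ follows by weak closure. The displayed formula is obtained by integrating over $\Y$.
\end{proof}

For $\alpha=0$, the process $P$ is Dirichlet with shape $cH$, and $\theta<c$ is arbitrary. Theorem~\ref{post} then applies whenever $c+n-q>0$. This is the full range of Theorem 4.1 of James (2003), and the beta integral there is replaced by a single gamma Laplace functional.

\section{Which processes have a Markov--Krein identity?}

Recall that $q$ is an order of $(\rho,\theta)$ if $P$ satisfies a Markov--Krein identity of order $q$ under \eqref{scaled} for all admissible $c$ and all $b\ge0$.

\begin{thm}\label{main}
Let $\theta>0$, and let $\rho$ be any L\'evy measure for which admissible values of $c$ exist.
\begin{enumerate}
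\item[(i)] If $\rho\in\LL_\theta$, then every $q\in(0,\theta]$ is an order of $(\rho,\theta)$.
\item[(ii)] If $q$ is an order of $(\rho,\theta)$, then $\rho\in\LL_q$.
\item[(iii)] No $q>\theta$ is an order of $(\rho,\theta)$. In fact the identity of order $q$ fails for $b=0$ and some admissible $c$.
\end{enumerate}
In particular, $\theta$ is an order if and only if $\rho\in\LL_\theta$, and in that case the set of orders is $(0,\theta]$.
\end{thm}

\begin{proof}[Proof of (i) and (ii)]
If $\rho\in\LL_\theta$, then $e^{-bs}\rho(ds)\in\LL_\theta$. So (i) follows from Proposition~\ref{sub} and Theorem~\ref{general}.

For (ii), fix $b>0$. Let $\xi$ be the driftless subordinator with L\'evy measure $e^{-bs}\rho(ds)$, and let $m=\E\xi_1<\infty$. Take an admissible $c_0$, and put $c=nc_0$ and $V_n=(\xi_c/(cm))^{-\theta}$. By the law of large numbers, $V_n\to1$ almost surely. By convexity, $V_n$ is at most an average of $n$ independent copies of the integrable variable $V_1$. So $(V_n)$ is uniformly integrable, and $V_n\to1$ in $L^1$.

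Given $a>0$ and $c>a$, choose $A$ with $H(A)=a/c$. The scaled law of $cmP(A)$ is the law of $cm\,\xi_a/\xi_c$ under the density $V_n/\E V_n$. It converges weakly to the law of $\xi_a$, so $\xi_a\in\M_q$. Letting $b\downarrow0$ gives the same conclusion for the subordinator with L\'evy measure $\rho$. Proposition~\ref{sub} gives $\rho\in\LL_q$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $b=0$ and $\delta=q-\theta>0$. Suppose that $P(g)\in\M_q$ for all bounded $g$ and all admissible $c$. We show that $\psi$ grows at least like a power, derive a moment inequality, and show that the inequality fails for small $c$. The letter $C$ denotes finite constants which may change from line to line.

\medskip\noindent
\emph{Step 1. Every $c>0$ is admissible, and there is $\gamma\in(0,1]$ such that}
\begin{equation}\label{growth}
\psi(\lambda v)\ge\lambda^\gamma\psi(v)\qquad(\lambda,v\ge1).
\end{equation}

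Let $H(A)=1/2$. Under the scaled law, $P(A)$ is distributed as $\sum p_iZ_i$, where the $p_i$ are the weights of a Dirichlet process of mass $q$ and the $Z_i$ are iid in $[0,1]$ with mean $1/2$. Replacing the $Z_i$ by conditionally independent Bernoulli variables with means $Z_i$ produces a beta $(q/2,q/2)$ variable $B$. By Jensen's inequality, $\E_\theta\varphi(P(A))\le\E\varphi(B)$ for convex $\varphi\ge0$.

Fix $0<t<\min(\theta,\delta)/2$ and take $\varphi(x)=x^{-\theta/2-t}(1-x)^{-\theta/2+t}$. This function is convex, and $\E\varphi(B)<\infty$. Hence
\[
\E\mu(A)^{-\theta/2-t}\;\E\mu(A^c)^{-\theta/2+t}\le C\,\E T^{-\theta},
\]
with $C$ independent of $c$. Put $\Psi(x)=\psi(e^x)$ and $h_c(x)=\exp\{(\theta x-c\Psi(x))/2\}$. By \eqref{gid}, the last inequality becomes
\begin{equation}\label{hh}
\int_\R h_ce^{tx}dx\int_\R h_ce^{-tx}dx\le C\int_\R h_c^2\,dx<\infty .
\end{equation}
Since $\Psi$ is increasing, each of the functions $f=h_ce^{tx}$, $h_ce^{-tx}$ and $h_c^2$ satisfies
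\begin{equation}\label{pt}
f(y)\le e^\theta\int_{y-1}^yf(x)\,dx .
\end{equation}
Thus $h_c$ vanishes at $\pm\infty$ and attains its maximum at some point $x_c$. The function $\bar h(x)=h_c(x_c+x)/h_c(x_c)\le1$ also satisfies \eqref{hh} and \eqref{pt}. For $\bar h$, each factor on the left of \eqref{hh} is at least $e^{-\theta}$. So for every $\ell>0$,
\[
\int\bar he^{t|x|}dx\le C\int\bar h^2dx\le C\Big(2\ell+e^{-t\ell}\int\bar he^{t|x|}dx\Big),
\]
and all these integrals are finite. Choose $\ell$ with $Ce^{-t\ell}\le1/2$ and use \eqref{pt}. This gives
\[
\bar h(x)\le Ce^{-t|x|},
\]
with $C$ still independent of $c$.

Let $\kappa=1+t/\theta$, so that $h_{c/\kappa}^\kappa=h_ce^{tx/2}$. The last bound shows that $c/\kappa$ is admissible. Moreover $x=x_{c/\kappa}-x_c$ satisfies $\bar h(x)e^{tx/2}\ge1$, which forces $0\le x\le C$. Now fix an admissible $c$ and iterate. All $c\kappa^{-n}$ are admissible, and hence so is every positive number. The corresponding maximizers $x_n$ satisfy
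\[
0\le x_{n+1}-x_n\le C,\qquad\Psi'(x_n)=\theta\kappa^n/c .
\]
In particular $x_n\to\infty$. Since $e^{-x}\Psi'(x)=\psi'(e^x)$ is decreasing, $\Psi'$ lies between two positive constant multiples of $\kappa^n$ on $[x_n,x_{n+1}]$. Summing a geometric series gives $\Psi\le C\kappa^n$ there. So $\Psi'/\Psi$ is bounded below by some $\gamma>0$ on $[0,\infty)$, and this is \eqref{growth}. Concavity of $\psi$ gives $\gamma\le1$.

By \eqref{nest} we may now decrease $q$, and we assume from here on that $0<\delta<\gamma$.

\medskip\noindent
\emph{Step 2. Let $A_1,A_2,A_3$ be a partition of $\yy$ with $H(A_j)=1/3$, and let $X=\sum w_jP(A_j)$ with all $w_j>0$. Then}
\begin{equation}\label{mom}
q\,\E_\theta[X^{-q-1}]\,\E_\theta[P(A_2)X^{-q-1}]\le(q+1)\,\E_\theta[X^{-q}]\,\E_\theta[P(A_2)X^{-q-2}].
\end{equation}

We use the invariance of the Cauchy law under random averaging [compare Yamato (1984)]. Choose a function $u$ which vanishes off $A_2$ and has the standard Cauchy law under $H(\cdot|A_2)$. Put $u_n=u1_{\{|u|\le n\}}$. The characteristic function $\phi_n(s)$ of $u_n$ under $H(\cdot|A_2)$ decreases to $e^{-|s|}$. Given the sizes of the atoms of $P$ in each cell, $P(u_n)$ has characteristic function $\prod_i\phi_n(sp_i)$, where the $p_i$ are the sizes in $A_2$. This decreases to $e^{-|s|P(A_2)}$. By weak closure,
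\[
X+\eta P(A_2)Z\in\M_q\qquad(\eta>0),
\]
where $Z$ is an independent standard Cauchy variable. By the Poisson formula, the transform of this variable is $\Phi(z)=\E_\theta(z+X+i\eta P(A_2))^{-q}$. Since $X\ge\min_jw_j>0$, we may let $z\to0$ in \eqref{pick1} and then expand to first order in $\eta$. The result is \eqref{mom}.

\medskip\noindent
\emph{Step 3. The contradiction.}

Let $1\le\sigma\le v$. In this step constants do not depend on $\sigma$ or $v$. Take $c=3/\psi(v)$ and $w=(1/v,1/\sigma,1)$. Under the unscaled law the variables $\xi_j=v\mu(A_j)$ are independent copies of a variable $\xi$ with $\E e^{-\lambda\xi}=e^{-\psi(\lambda v)/\psi(v)}$. We have
\begin{equation}\label{basic}
\E\xi^{-p}\le C_p\ \ (p>0),\qquad\Pr(\xi\le2)\ge e^{-1}-e^{-2},\qquad
\E(\xi\wedge\sigma)\le\frac{2\sigma\,\psi(v/\sigma)}{\psi(v)} .
\end{equation}
The first bound follows from \eqref{gid} and \eqref{growth}, the second from $\E e^{-\xi}=e^{-1}$, and the third from $x\wedge1\le2(1-e^{-x})$. The third bound and \eqref{growth} give $\Pr(\xi>\sigma)\le2\sigma^{-\gamma}$ for $1\le\sigma\le v$. As $\delta<\gamma$, it follows that $\E(\xi\wedge v)^\delta\le C$.

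Put $S=\xi_1+\xi_2+\xi_3$ and $L=\xi_1/v+\xi_2/\sigma+\xi_3$. Then $X=L/S$, and \eqref{mom} reads
\begin{equation}\label{mom2}
q\,\E[S^{1+\delta}L^{-q-1}]\,\E[\xi_2S^\delta L^{-q-1}]\le(q+1)\,\E[S^\delta L^{-q}]\,\E[\xi_2S^{1+\delta}L^{-q-2}].
\end{equation}
Define the finite positive quantity $M(\sigma)=\E[\xi^{1+\delta}(1+\xi/\sigma)^{-q-1}]$. Restrict the two expectations on the left of \eqref{mom2} to the events $\{\xi_2,\xi_3\le2\}$ and $\{\xi_1,\xi_3\le2\}$ respectively. This shows that the left side is at least $M(v)M(\sigma)/C$.

For the right side, put $\zeta=1\wedge\xi_3$. Then $L$ is at least each of $\zeta(1+\xi_1/v)$, $\zeta(1+\xi_2/\sigma)$ and $\xi_3$. In particular $\xi_1/L\le(\xi_1\wedge v)/\zeta$ and $\xi_2/L\le(\xi_2\wedge\sigma)/\zeta$. Therefore
\[
\E[S^\delta L^{-q}]=\E[(S/L)^\delta L^{-\theta}]\le\big(1+2\E(\xi\wedge v)^\delta\big)\,\E\zeta^{-q}\le C .
\]
In the last factor of \eqref{mom2} use $S^{1+\delta}\le3\sum_j\xi_j^{1+\delta}$. By independence, and by $\xi_2/L\le\sigma$ in the second line,
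\begin{align*}
\E[\xi_2\,\xi_1^{1+\delta}L^{-q-2}]&\le\E\zeta^{-q-2}\;\E(\xi\wedge\sigma)\,M(v),\\
\E[\xi_2\,\xi_2^{1+\delta}L^{-q-2}]&\le\E\zeta^{-q-1}\;\sigma M(\sigma),\\
\E[\xi_2\,\xi_3^{1+\delta}L^{-q-2}]&\le\E\zeta^{-\theta-1}\;\E(\xi\wedge\sigma).
\end{align*}
Altogether,
\begin{equation}\label{MM}
M(v)M(\sigma)\le C\big[(1+M(v))\,\E(\xi\wedge\sigma)+\sigma M(\sigma)\big].
\end{equation}

The L\'evy measure $\nu$ of $\xi$ is the image of $\rho/\psi(v)$ under $s\mapsto vs$. The Palm formula gives $\E[\xi f(\xi)]=\int s\,\E f(\xi+s)\,\nu(ds)$ for $f\ge0$. Restricting to $\xi\le2$ and $s\le\sigma$, we get
\begin{equation}\label{Mlow}
M(\sigma)\ge\frac{v^{1+\delta}}{C\psi(v)}\int_{(0,\sigma/v]}s^{1+\delta}\rho(ds).
\end{equation}
Since $\psi(v)\le v\psi(1)$ and $\rho$ is infinite, the case $\sigma=v$ gives $M(v)\ge v^\delta/C$.

Now take $\sigma=v^{\delta/2}$. For large $v$ we have $M(v)\ge1$, and the last term of \eqref{MM} can be absorbed on the left. Thus $M(\sigma)\le C\,\E(\xi\wedge\sigma)$. Put $x=\sigma/v$ and $a=\delta^2/(2-\delta)$, so that $\sigma^{-\delta}=x^a$. From \eqref{basic} and \eqref{Mlow},
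\begin{equation}\label{last}
\rho\big((x/2,x]\big)\le Cx^a\,\psi(1/x)\qquad\text{for all small }x>0 .
\end{equation}
Let $\beta=\inf\{p:\psi(v)=O(v^p)\text{ as }v\to\infty\}$, so that $\gamma\le\beta\le1$. Choose $p$ with $\max(0,\beta-a)<p<\beta$. By \eqref{last}, $\rho((x/2,x])=O(x^{-p})$. Since $0<p<1$, summation over dyadic intervals gives
\[
\psi(v)\le\int(1\wedge vs)\rho(ds)=O(v^p).
\]
This contradicts the definition of $\beta$.
\end{proof}

We note four special cases.

\emph{Self-decomposable laws.} The class $\LL_1$ consists of the L\'evy measures for which $s\rho(ds)/ds$ is non-increasing. So $1$ is an order of $(\rho,1)$ if and only if $T$ is self-decomposable under $\mathcal P$.

\emph{Generalized gamma convolutions.} The number $\theta$ is an order of $(\rho,\theta)$ for every $\theta>0$ if and only if $s\rho(ds)/ds$ is completely monotone. This says that $T$ is a generalized gamma convolution under $\mathcal P$.

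\emph{Beta processes.} Let $\rho(ds)=s^{-1}(1-s)^{\kappa-1}ds$ on $(0,1)$. Then $\theta$ is an order of $(\rho,\theta)$ if and only if $\theta\le\kappa$. For necessity, a measure $U$ in \eqref{class} must be carried by $(0,1]$. This gives $\rho((1-x,1))=O(x^\theta)$ as $x\downarrow0$.

\emph{The two-parameter process.} For stable $\rho$ and $b=0$, the law of $P$ does not depend on $c$. So for $0<\alpha<1$ and $\theta>0$, the $(\alpha,\theta)$ process satisfies a Markov--Krein identity of order $q$ if and only if $q\le\theta$. The mass $\theta$ in Theorem 2.1 of James, Lijoi and Pr\"unster (2008) is therefore the largest possible.

\section{Closing remarks}

The derivation of \eqref{James} in James (2003) uses the independence of $P$ and $T$, which is special to the gamma process. The argument here uses only the independence of the masses $\mu(A_j)$. The scaling by $T^{-\theta}$ cancels the normalization in the transform of order $\theta$, and the Pick property does the rest.

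Two questions are not settled. For a single order $q<\theta$, Theorem~\ref{main} places the exact class of L\'evy measures between $\LL_\theta$ and $\LL_q$, but does not identify it. Also, statements (ii) and (iii) concern a family of laws and not each of its members. For one fixed $c$ the range of orders can exceed $(0,\theta]$, as it does for the Dirichlet process, where it contains $(0,c]$. We do not know the largest order for a general $\rho$ and a fixed $c$.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}

\item \textsc{Behme, A. and Bondesson, L.} (2017). A class of scale mixtures of gamma$(k)$-distributions that are generalized gamma convolutions. \emph{Bernoulli} \textbf{23} 773--787.

\item \textsc{Benaych-Georges, F., Cuenca, C. and Gorin, V.} (2022). Matrix addition and the Dunkl transform at high temperature. \emph{Comm. Math. Phys.} \textbf{394} 735--795.

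\item \textsc{Bondesson, L.} (1992). \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Lecture Notes in Statistics \textbf{76}. Springer, New York.

\item \textsc{Cifarelli, D. M. and Regazzini, E.} (1990). Distribution functions of means of a Dirichlet process. \emph{Ann. Statist.} \textbf{18} 429--442.

\item \textsc{Crandall, M. G. and Tartar, L.} (1980). Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.} \textbf{78} 385--390.

\item \textsc{Diaconis, P. and Kemperman, J.} (1996). Some new tools for Dirichlet priors. In \emph{Bayesian Statistics 5} 97--106. Oxford University Press.

\item \textsc{Hjort, N. L.} (1990). Nonparametric Bayes estimators based on beta processes in models for life history data. \emph{Ann. Statist.} \textbf{18} 1259--1294.

\item \textsc{James, L. F.} (2002). Poisson process partition calculus with applications to exchangeable models and Bayesian nonparametrics. arXiv:math/0205093.

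\item \textsc{James, L. F.} (2003). Functionals of Dirichlet processes, the Markov Krein identity and beta-gamma processes. arXiv:math/0310012. Revised version in \emph{Ann. Statist.} \textbf{33} (2005) 647--660.

\item \textsc{James, L. F., Lijoi, A. and Pr\"unster, I.} (2008). Distributions of linear functionals of two parameter Poisson--Dirichlet random measures. \emph{Ann. Appl. Probab.} \textbf{18} 521--551.

\item \textsc{James, L. F., Lijoi, A. and Pr\"unster, I.} (2010). On the posterior distribution of classes of random means. \emph{Bernoulli} \textbf{16} 155--180.

\item \textsc{Lieb, E. H. and Sokal, A. D.} (1981). A general Lee--Yang theorem for one-component and multicomponent ferromagnets. \emph{Comm. Math. Phys.} \textbf{80} 153--179.

\item \textsc{Lijoi, A. and Regazzini, E.} (2004). Means of a Dirichlet process and multiple hypergeometric functions. \emph{Ann. Probab.} \textbf{32} 1469--1495.

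\item \textsc{Mergny, P.} (2026). Stability of the Markov--Krein transform under classical convolutions. arXiv:2610.18436.

\item \textsc{Pitman, J. and Yor, M.} (1997). The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} \textbf{25} 855--900.

\item \textsc{Regazzini, E., Lijoi, A. and Pr\"unster, I.} (2003). Distributional results for means of normalized random measures with independent increments. \emph{Ann. Statist.} \textbf{31} 560--585.

\item \textsc{Ruscheweyh, S.} (1982). \emph{Convolutions in Geometric Function Theory}. S\'eminaire de Math\'ematiques Sup\'erieures \textbf{83}. Presses de l'Universit\'e de Montr\'eal.

\item \textsc{Ruscheweyh, S., Salinas, L. and Sugawa, T.} (2009). Completely monotone sequences and universally prestarlike functions. \emph{Israel J. Math.} \textbf{171} 285--304.

\item \textsc{Tsilevich, N. V., Vershik, A. M. and Yor, M.} (2001). Remarks on the Markov--Krein identity and quasi-invariance of the gamma process. \emph{Zap. Nauchn. Sem. POMI} \textbf{283} 21--36.

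\item \textsc{Williamson, R. E.} (1956). Multiply monotone functions and their Laplace transforms. \emph{Duke Math. J.} \textbf{23} 189--207.

\item \textsc{Yamato, H.} (1984). Characteristic functions of means of distributions chosen from a Dirichlet process. \emph{Ann. Probab.} \textbf{12} 262--267.

\end{list}

\end{document}
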